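\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\newenvironment{proofof}[1]{\smallskip\noindent\textbf{Proof of #1.}\ }%
  {\hfill$\square$\par\medskip}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}[1]{\mathbf{L^{#1}}}
\newcommand{\CC}[1]{\mathbf{C^{#1}}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lip}{\mathop{\mathbf{Lip}}}
\newcommand{\dd}[1]{\,\mathrm{d}#1}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Global Existence and Blow Up\\ in Non Local Multi--Class Traffic Models}
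\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent Solutions to the non local multi--class traffic model of
  Chiarello and Goatin were known to exist only for small times. We
  show that the restriction can be removed on the line and cannot be
  removed on a ring road. On the line, every datum of bounded
  variation yields a unique global weak solution, and every bounded
  integrable datum yields a global bounded solution when the classes
  have distinct free speeds. On a ring road, two classes with linear
  speed laws and constant kernels suffice for the density to blow up
  in finite time, starting from a piecewise smooth datum. If the two
  free speeds agree, this datum can be arbitrarily small, and blow up
  also occurs on the line for smooth, bounded and integrable data.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Vehicles sharing a road differ in their speed and in how far ahead
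their drivers look. In~\cite{CG}, Chiarello and Goatin describe $M$
such classes through densities $\rho_1,\ldots,\rho_M$ that solve
\begin{equation}
  \label{eq:model}
  \left\{
    \begin{array}{l}
      \partial_t \rho_i + \partial_x\bigl(\rho_i \, V_i (W_i)\bigr) = 0
      \\[4pt]
      \displaystyle
      W_i (t,x) = \int_0^{\eta_i} \omega_i (y) \, r (t,x+y) \dd y \,,
      \qquad r = \rho_1 + \cdots + \rho_M
      \\[8pt]
      \rho_i (0,x) = \rho_{o,i} (x)
    \end{array}
  \right.
  \qquad i = 1, \ldots, M \,.
\end{equation}
Class $i$ thus reacts to the total density $r$ within its horizon
$\eta_i$. Both the speed law $V_i$ and the kernel $\omega_i$ are non
increasing.

For $M=1$ these monotonicity properties give a maximum principle, and
solutions are global, see~\cite{BG, CDKP, KP}. For $M \geq 2$ the
maximum principle is lost. Since the kernels, extended by zero, are
discontinuous, $\partial_x W_i$ contains point values of $r$, and the
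natural $\LL\infty$ estimate is of Riccati type. Accordingly,
\cite[Theorem~1.2]{CG} provides a weak solution, for data of bounded
variation, only for small times; see also the discussion
in~\cite[\S~1.2]{CGP}. The global results we know of concern modified
models: they require kernels that are regular on the whole
line~\cite{ACG, CGN}, or they insert in the flux a saturation factor
that restores a maximum principle~\cite{CGP}. In the opposite
direction, the explicit blow up example with a discontinuous kernel
in~\cite{CCS, KP} has a speed that \emph{increases} with the density
ahead. To our knowledge, it has remained undecided whether solutions
to~\eqref{eq:model} can blow up.

The answer turns out to depend on the road. On the line, all data of
bounded variation yield a unique global solution, bounded on right
half lines (Theorem~\ref{thm:global}). On a ring road, data of bounded
variation can blow up in finite time (Theorem~\ref{thm:blow}). This
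happens in the simplest instance of~\eqref{eq:model}: two classes,
linear speed laws and constant kernels. For this instance, leaving
aside three ratios between the horizons, we also prove that all
bounded integrable data on the line yield global bounded solutions if
and only if the two free speeds differ (Proposition~\ref{prop:line}).

\smallskip

The local theory follows a known scheme: the non local terms are
frozen, the resulting linear equations are integrated along
characteristics, and a contraction argument closes the loop. This
scheme is used for non local conservation laws in~\cite{CDKP, KP} and
for systems of renewal equations in~\cite{CGMR}. We claim no novelty
for it. Global existence then follows from an induction that proceeds
upstream, one horizon at a time, and from a maximum principle with a
weight reminiscent of Glimm's interaction potential~\cite{Glimm}.

The blow up rests on the following mechanism. A platoon is compressed
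as long as the density at the far end of its horizon exceeds the
density around it. Two platoons of different classes can therefore be
compressed while they are apart, and then overlap. The resulting
higher total density compresses other platoons and, on a ring, these
act back on the first two. We make the two fronts overtake each other
infinitely many times in finite time, at smaller and smaller scales.
They are steered by two thin streams of faster vehicles, which belong
to the same two classes and are part of the initial datum. Five
parameters in the datum remain to be tuned, and we select them through
a shooting argument in the spirit of Wa\.zewski~\cite{Wazewski}.

\smallskip

Section~\ref{sec:results} contains the statements and
Section~\ref{sec:app} specializes them to some typical traffic
situations. All proofs are collected in Section~\ref{sec:proofs}.

\section{Assumptions, Definitions and Results}
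\label{sec:results}

We write $\R_+ = [0,+\infty[$ and use the maximum norm in $\R^M$. The
following conditions, for $i = 1, \ldots, M$, are always in
force. They include those of~\cite{CG}.
\begin{description}
\item[(V)] $V_i \colon \R_+ \to \R$ is bounded, Lipschitz continuous
  and non increasing.
\item[(K)] $\eta_i>0$ and $\omega_i \colon [0,\eta_i] \to \R_+$ is
  Lipschitz continuous and non increasing.
\item[(ID)] $\rho_o \in \LL\infty (\R; \R_+^M)$.
\end{description}
A ring road of length $L$ corresponds to $L$--periodic data.

\begin{definition}
  \label{def:sol}
  Let $J \subseteq \R_+$ be an interval containing $0$. A
  \emph{solution} to~\eqref{eq:model} on $J$ is a distributional
  solution $\rho \colon J \times \R \to \R_+^M$ which is weakly
  continuous in time, satisfies $\rho (0) = \rho_o$, and is
  essentially bounded on $[0,T] \times [a,+\infty[$ for all $T \in J$
  and $a \in \R$. It is an \emph{$\LL\infty$ solution} if it is
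  essentially bounded on $[0,T] \times \R$ for all $T \in J$.
\end{definition}

The local theory is essentially known, see~\cite{CG} and, in the
scalar case, \cite{CDKP, CCS, KP}. We prove it in the form needed
below.

\begin{proposition}
  \label{prop:local}
  Problem~\eqref{eq:model} has at most one solution on any interval
  $J$. It has a maximal $\LL\infty$ solution, defined on $[0,T_*[$ for
  a $T_* \in \, ]0,+\infty]$. If $T_*$ is finite, then
  $\norm{\rho (t)}_{\LL\infty} \geq C / (T_*-t)$ for all $t < T_*$,
  where $C>0$ depends only on the speed laws and on the kernels.
\end{proposition}

Our first main result is about global existence.

\begin{theorem}
  \label{thm:global}
  Assume~\textbf{\textup{(V)}}, \textbf{\textup{(K)}}
  and~\textbf{\textup{(ID)}}. Then:
  \begin{enumerate}[label=\textup{\textbf{(G.\arabic*)}}, align=left]
  \item \label{it:BV} If $\rho_o$ has a limit at $+\infty$, in
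    particular if it has bounded variation, then~\eqref{eq:model} has
    a unique solution on $\R_+$. If moreover $\rho_o$ vanishes near
    $-\infty$, then $T_* = +\infty$.
  \item \label{it:L1} If $\rho_o \in \LL1 (\R;\R_+^M)$ and the free
    speeds $V_1 (0), \ldots, V_M (0)$ are pairwise distinct, then
    $T_* = +\infty$.
  \item \label{it:ker} If $M \, \omega_i (\eta_i) \leq \omega_i (0)$
    for all $i$, then $T_* = +\infty$ for every $\rho_o$.
  \end{enumerate}
\end{theorem}

Our second main result shows that some additional condition is
unavoidable. It concerns the case
\begin{equation}
  \label{eq:two}
  M = 2 \,, \qquad
  V_i (\xi) = \bar v_i \, \max \{1-\xi, 0\} \,, \qquad
  \omega_i \equiv \frac{1}{\eta_i} \,, \qquad
  \frac{\eta_2}{\eta_1} \in \; ]1,+\infty[ \, \setminus \{2,3\} \,,
\end{equation}
where the free speeds $\bar v_1$ and $\bar v_2$ are arbitrary positive
numbers.

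\begin{theorem}
  \label{thm:blow}
  Assume~\eqref{eq:two} and set $L = \eta_1+\eta_2$. There exists an
  $L$--periodic datum $\rho_o$, piecewise $\CC\infty$ with finitely
  many jumps in each period, such that $T_* < +\infty$. If
  $\bar v_1 = \bar v_2$, then $\norm{\rho_o}_{\LL\infty}$ and the
  total variation of $\rho_o$ over a period can be made arbitrarily
  small.
\end{theorem}

By uniqueness, any solution with this datum is periodic. Hence no
solution in the sense of Definition~\ref{def:sol} exists on
$[0,T_*]$. When $\bar v_1 = \bar v_2$, the construction uses the speed
law only near $\xi=0$, so that its corner at $\xi = 1$ can be
smoothed.

Let us state what is not decided here. We do not know whether
\emph{smooth} periodic data can blow up, nor whether a solution can be
continued past $T_*$ in a weaker sense. The ratios
$\eta_2/\eta_1 \in \{1,2,3\}$ are not covered by
Theorem~\ref{thm:blow}. Finally, for general data of bounded
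variation, \ref{it:BV} does not assert that the global solution stays
bounded as $x \to -\infty$.

\subsection{A Local System Governs the Blow Up}
\label{sub:reduced}

Theorem~\ref{thm:blow} is obtained from a statement about a system of
local equations. Let $\alpha_+, \alpha_- > 0$. The index
$j \in \{+,-\}$ is identified with $\pm 1$. Consider, for six unknowns
$U = (F_\pm, E_\pm, G_\pm)$,
\begin{equation}
  \label{eq:red}
  \left\{
    \begin{array}{l}
      \partial_t F_j - \alpha_j \, w_j \, \partial_x F_j = 0
      \\[2pt]
      \partial_t E_j + \alpha_{-j} \, w_j \, \partial_x E_j = 0
      \\[2pt]
      \partial_t G_j + \alpha_j \, (1 + E_j + G_j) \, \partial_x G_j = 0
    \end{array}
  \right.
  \qquad \mbox{ where } \quad
  w_j = E_j + G_j - F_+ - F_- \,.
\end{equation}
This is a diagonal, non strictly hyperbolic system, of the type
studied for monotone data in~\cite{EM}. The derivatives
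$f_j = \partial_x F_j$ and $e_j = \partial_x E_j$ will be the
densities of four platoons, and $g_j = \partial_x G_j$ those of the
two steering streams.

\begin{proposition}
  \label{prop:red}
  There exist $\tau>0$ and data $U_o^p$, for $p \in [-1,1]^5$, with
  the following properties.
  \begin{enumerate}[label=\textup{\textbf{(R.\arabic*)}}, align=left]
  \item \label{it:data} The components of $U_o^p$ are non decreasing,
    Lipschitz continuous and depend continuously on $p$ in the sup
    norm. Their derivatives are piecewise $\CC\infty$ with finitely
    many jumps, are supported in a fixed compact interval and are
    bounded in $\BV$, uniformly in $p$.
  \item \label{it:no} There is no family $U^p$ of Lipschitz continuous
    solutions to~\eqref{eq:red} on $[-\tau,0] \times \R$, with
    $U^p (-\tau) = U_o^p$, such that $(p,t,x) \mapsto U^p (t,x)$ is
    continuous.
  \end{enumerate}
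\end{proposition}

\noindent In~\ref{it:no}, the Lipschitz constant of $U^p$ may depend
on $p$ in any way.

\section{Sample Applications}
\label{sec:app}

\subsection{Cars and Trucks on an Open Road}

The speed laws in~\cite{CG} have the form $V_i = \bar v_i \, \psi$,
with $\psi$ non increasing and $\psi (0) = 1$. By~\ref{it:BV} and by
uniqueness, the local solutions constructed there for data of bounded
variation extend to all positive times. If the $\bar v_i$ are pairwise
distinct, as for cars and trucks, \ref{it:L1} applies to any bounded
distribution of a finite total mass, with no bound on its variation.

\subsection{Two Classes with Different Horizons}

Connected vehicles may be modeled as a class with the same free speed
as human drivers and a longer horizon. The next result shows that this
is precisely the situation in which a finite total mass does not
prevent blow up.

\begin{proposition}
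  \label{prop:line}
  Assume~\eqref{eq:two}. Then $T_* = +\infty$ for all
  $\rho_o \in (\LL1 \cap \LL\infty) (\R; \R_+^2)$ if and only if
  $\bar v_1 \neq \bar v_2$. More precisely, if $\bar v_1 = \bar v_2$,
  for every $\delta>0$ there is a $\rho_o \in \CC\infty (\R;\R_+^2)$
  with $\norm{\rho_o}_{\LL1} \leq \delta$,
  $\norm{\rho_o}_{\LL\infty} \leq \delta$ and $T_* < +\infty$.
\end{proposition}

This datum can be chosen to vanish on $\R_+$. Therefore, under the
first assumption in~\ref{it:BV} alone, the global solution need not be
an $\LL\infty$ solution.

\subsection{The Choice of the Kernel on a Ring Road}

Two usual kernels are the constant one and the affine one,
$\omega_i (y) = 2 (\eta_i-y) / \eta_i^2$. With affine kernels,
\ref{it:ker} gives global bounded solutions on any ring road and for
any number of classes. With constant kernels, by
Theorem~\ref{thm:blow}, two classes with the same speed law can reach
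arbitrarily high densities from arbitrarily light traffic. The jump
of the kernel at $0$ is therefore harmless, while the jump at the far
end of the horizon is not.

\section{Analytic Proofs}
\label{sec:proofs}

\subsection{Characteristics and Local Well Posedness}

Fix positive $\bar V$ and $\Lambda$ such that $\abs{V_i} \leq \bar V$
and $\Lip (V_i) \, \omega_i (0) \leq \Lambda$ for all $i$. Set
$\underline\eta = \min_i \eta_i$ and $\bar\eta = \max_i \eta_i$.

Let $\rho$ be a solution on $[0,T]$. The velocity $v_i = V_i (W_i)$ is
bounded, continuous, and Lipschitz in $x$ on right half lines. Call
$X_i (t;s,x)$ its flow. By the classical theory of the continuity
equation, see~\cite[\S~2]{AC}, $\rho_i (t)$ is the push forward of
$\rho_{o,i}$ through $X_i (t;0,\cdot)$ and, along almost every
characteristic $X$ of $v_i$,
\begin{equation}
  \label{eq:char}
  \frac{\mathrm{d}}{\mathrm{d}t} \rho_i (t,X) = - \rho_i (t,X) \; \partial_x v_i (t,X) \,.
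\end{equation}
The flows are locally bi--Lipschitz. Hence, a property valid for
a.e.~$(t,x)$ holds for a.e.~$t$ along almost every characteristic. We
use this fact with no further mention.

If $R_{o,i}$ is a primitive of $\rho_{o,i}$, then
$R_i (t,x) = R_{o,i} (X_i (0;t,x))$ is a primitive of $\rho_i (t)$ and
$\partial_t R_i + v_i \, \partial_x R_i = 0$. With
$\mathcal{R} = R_1 + \cdots + R_M$,
\begin{equation}
  \label{eq:W}
  W_i (t,x) = \omega_i (\eta_i) \, \mathcal{R} (t,x+\eta_i)
  - \omega_i (0) \, \mathcal{R} (t,x)
  - \int_0^{\eta_i} \omega_i' (y) \, \mathcal{R} (t,x+y) \dd y \,.
\end{equation}
The coefficients in~\eqref{eq:W} have sum $0$, and their absolute
values have sum $2\,\omega_i (0)$. Since speeds are bounded,
\begin{equation}
  \label{eq:mass}
  \int_{x_1}^{x_2} r (t,x) \dd x \leq \int_{x_1 - \bar V t}^{x_2 + \bar V t} r (0,x) \dd x \,.
\end{equation}
Differentiate~\eqref{eq:W} and use~\eqref{eq:mass} to bound the
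integral term. We get, along almost every characteristic,
\begin{equation}
  \label{eq:growth}
  \frac{\mathrm{d}}{\mathrm{d}t} \rho_i (t,X)
  \leq
  \rho_i (t,X) \, \Bigl[
  \zeta_i \, \bigl(\omega_i (\eta_i) \, r (t,X+\eta_i) - \omega_i (0) \, \rho_i (t,X)\bigr) + C_T
  \Bigr] \,,
\end{equation}
where $\zeta_i = \zeta_i (t,X) \in [0, \Lip (V_i)]$ and $C_T$ depends
only on $T$, on $\norm{\rho_o}_{\LL\infty}$ and on the model.

For $a \in [-\infty,+\infty[$, define
$D_a = \{(t,x) \in [0,T] \times \R \colon x \geq a + \bar V t\}$. A
backward characteristic issuing from $D_a$ stays in $D_a$, and the
velocities in $D_a$ depend only on the densities in $D_a$.

\begin{lemma}
  \label{lem:stab}
  Let $\rho$ and $\tilde\rho$ be solutions on $[0,T]$, with primitives
  $R = (R_i)_i$ and $\tilde R = (\tilde R_i)_i$ as above. Let
  $a \in \R$ and assume $\abs{\tilde\rho} \leq H$ in $D_a$. Then
  \begin{displaymath}
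    \sup_{D_a} \; e^{-x} \, \bigl|R - \tilde R\bigr|
    \leq C \, \sup_{x \geq a} \; e^{-x} \, \bigl|R_o - \tilde R_o\bigr| \,,
  \end{displaymath}
  where $C$ depends only on $H$, on $T$ and on the model. In
  particular, if $\rho_o = \tilde\rho_o$ on $[a,+\infty[$, then
  $\rho = \tilde\rho$ in $D_a$.
\end{lemma}

\begin{proof}
  The difference $Z = R - \tilde R$ satisfies
  \begin{equation}
    \label{eq:Z}
    \partial_t Z_i + v_i \, \partial_x Z_i = (\tilde v_i - v_i) \, \tilde\rho_i \,,
    \qquad
    \abs{\tilde v_i - v_i} (t,x) \leq 2 M \Lambda \sup_{[x,x+\bar\eta]} \abs{Z (t)} \,,
  \end{equation}
  by~\eqref{eq:W}. The quantity
  $N (t) = \sup_{x \geq a + \bar V t} e^{-x} \abs{Z (t,x)}$ is
  bounded, because $Z$ grows at most linearly. An integration along
  characteristics gives
  $N (t) \leq e^{\bar V T} N (0) + 2 M \Lambda H e^{\bar V T +
    \bar\eta} \int_0^t N$, and Gronwall's Lemma applies.
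\end{proof}

\begin{proofof}{Proposition~\ref{prop:local}}
  Uniqueness follows from Lemma~\ref{lem:stab}. For existence, assume
  $\rho_o \neq 0$ and set $H = 2 \norm{\rho_o}_{\LL\infty}$,
  $T = \ln 2 / (2 M \Lambda H)$. Consider the continuous maps
  $R \colon [0,T] \times \R \to \R^M$ whose components are non
  decreasing and $H$--Lipschitz in $x$, and such that
  $\abs{R - R_o} \leq H \bar V t$. They form a complete metric space
  under the sup distance. Given $R$, define $W_i$ by~\eqref{eq:W}, let
  $X_i$ be the flow of $V_i (W_i)$, and set
  $(\mathcal{T} R)_i (t,x) = R_{o,i} (X_i (0;t,x))$. The velocities
  are $2M\Lambda H$--Lipschitz in $x$, so that $\mathcal{T}$ maps the
  space into itself. The computation in~\eqref{eq:Z} shows that
  $\mathcal{T}$ is Lipschitz with constant $2M\Lambda H T = \ln 2 <
  1$. The $x$ derivative of its fixed point is an $\LL\infty$ solution
  on $[0,T]$. Restarting at any $t<T_*$ gives
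  $T_* - t \geq \ln 2 / (4 M \Lambda \norm{\rho (t)}_{\LL\infty})$.
\end{proofof}

\subsection{Global Existence}

We use two simple observations. First, let $H (a)$ be the essential
supremum of $\abs{\rho}$ in $D_a$. If $(t,X) \in D_a$, then
$(t,X+\eta_i) \in D_{a+\underline\eta}$. Hence, by~\eqref{eq:growth},
\begin{equation}
  \label{eq:upstream}
  H (a) \leq \norm{\rho_o}_{\LL\infty} \,
  \exp \bigl( T \, (M \Lambda \, H (a + \underline\eta) + C_T) \bigr) \,.
\end{equation}
After finitely many steps, a bound on one set $D_b$ thus gives a bound
on any $D_a$ with $a \in \R$.

Second, let $z_1, \ldots, z_M \geq 0$ be bounded in $D_a$, and call
$N$ the largest of their essential suprema in $D_a$. Assume that, for
some finite $A \geq 0$, along almost every characteristic of $v_i$ in
$D_a$
\begin{equation}
  \label{eq:max}
  \frac{\mathrm{d}}{\mathrm{d}t} z_i \leq A \, (N - z_i) - z_i \,.
\end{equation}
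Then $z_i \leq \max \{z_i|_{t=0}, \, A N / (A+1)\}$ along these
characteristics. Therefore
$N \leq \max_i \norm{z_i (0)}_{\LL\infty}$, whatever the value of $A$.

\begin{proofof}{Theorem~\ref{thm:global}}
  We prove the three statements separately.

  \paragraph{Data with a Limit at $+\infty$.}
  Fix $T>0$ and call $\bar\rho$ the limit. For any $\LL\infty$
  solution, $d (t) = \norm{\rho (t) - \bar\rho}_{\LL\infty}$
  satisfies, by~\eqref{eq:char} and~\eqref{eq:W},
  \begin{displaymath}
    d (t) \leq d (0) + 2 M \Lambda \int_0^t \bigl(\abs{\bar\rho} + d (s)\bigr) \, d (s) \dd s \,.
  \end{displaymath}
  Hence there is a $\delta>0$ such that $d (0) \leq \delta$ implies
  $T_* > T$ and $d \leq 1$ on $[0,T]$. Choose $b$ so that
  $\abs{\rho_o - \bar\rho} \leq \delta$ on $[b,+\infty[$, and apply
  this remark to the datum equal to $\rho_o$ on $[b,+\infty[$ and to
  $\bar\rho$ elsewhere. By Lemma~\ref{lem:stab}, any solution with
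  datum $\rho_o$, defined on $[0,T']$ with $T' \leq T$, is bounded by
  $\abs{\bar\rho}+1$ in $D_b$. By~\eqref{eq:upstream}, it is bounded
  in each $D_a$, $a \in \R$, uniformly in $T'$.

  If $\rho_o$ vanishes on $]-\infty,a]$, the solution is supported in
  $D_{a - 2 \bar V T}$. Proposition~\ref{prop:local} gives
  $T_* \geq T$, so that $T_* = +\infty$. In the general case, let
  $\rho^a$ be the global solution with datum
  $\rho_o \, \chi_{[a,+\infty[}$. For $a'<a$, we have
  $\rho^{a'} = \rho^a$ in $D_a$ by Lemma~\ref{lem:stab}. As
  $a \to -\infty$, these maps define a solution on $\R_+$. This
  proves~\ref{it:BV}.

  \paragraph{Kernels with a Small Jump at the Horizon.}
  Let $T < T_*$ and $z_i = e^{-(C_T+1) t} \rho_i$. Under the
  assumption in~\ref{it:ker}, we have
  $\omega_i (\eta_i) \, r \leq \omega_i (0) \max_j \rho_j$. Hence
  \eqref{eq:growth} implies~\eqref{eq:max} in $D_{-\infty}$. It
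  follows that
  $\norm{\rho (T)}_{\LL\infty} \leq e^{(C_T+1) T}
  \norm{\rho_o}_{\LL\infty}$, which excludes $T_* < +\infty$.

  \paragraph{Distinct Free Speeds.}
  The case $M=1$ is contained in~\ref{it:ker}. Let $M \geq 2$ and
  assume $T_* < +\infty$. Moving the initial time, we may assume
  $T_* \leq \underline\eta / (4 \bar V)$. Let $T<T_*$; all the bounds
  below are uniform in $T$. For $i \neq j$, let $s_{ij}$ be the sign
  of $V_i (0) - V_j (0)$ and set
  \begin{displaymath}
    \gamma = \min_{i \neq j} \abs{V_i (0) - V_j (0)} \,,
    \qquad
    \sigma_{ij} (t,x) = \frac{2}{\gamma} \, s_{ij} \,
    \bigl(v_i (t,x) - v_j (t,x+\eta_i)\bigr) \,.
  \end{displaymath}
  By~\eqref{eq:mass} and the integrability of $\rho_o$, there is a
  $b>0$ such that $\sigma_{ij} \geq 1$ for $\abs{x} \geq b$.

  We claim that if, for some $a \in [-\infty,+\infty[$ and $H \geq 0$,
  \begin{equation}
    \label{eq:transv}
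    (1 - \sigma_{ij} (t,x)) \; \rho_j (t,x+\eta_i) \leq H
    \quad \mbox{ a.e.\ in } D_a \,, \mbox{ for all } i \neq j \,,
  \end{equation}
  then $\rho$ is bounded in $D_a$ by a constant depending only on $H$,
  on $\rho_o$ and on the model. Choose the primitives $R_j$ that
  vanish at $-\infty$, and define
  \begin{align*}
    \Psi (y)
    & = \frac{2}{\underline\eta} \int_{-\infty}^y \int_z^{z + 2 \bar\eta} r (0,z') \dd{z'} \dd z \,,
    \\
    Q_i (t,x)
    & = \frac{2\Lambda}{\gamma} \Bigl(
      \sum_{j \neq i} s_{ij} \, R_j (t,x+\eta_i) - \Psi \bigl(X_i (0;t,x)\bigr) \Bigr) \,.
  \end{align*}
  The map $Q_i$ is bounded in terms of $\norm{\rho_o}_{\LL1}$. Since
  $\abs{X_i (0;t,x) - x} \leq \eta_i/4$, the interval
  $[X_i (0;t,x), X_i (0;t,x+\eta_i)]$ contains
  $[x+\eta_i/4, \, x+3\eta_i/4]$. For $z$ in the latter interval,
  $\int_z^{z+2\bar\eta} r (0) \geq \int_{x+\eta_i}^{x+2\eta_i} r (t)$
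  by~\eqref{eq:mass}. Therefore
  \begin{equation}
    \label{eq:Q}
    Q_i (t,x+\eta_i) \leq Q_i (t,x) \,.
  \end{equation}
  Along almost every characteristic of $v_i$ in $D_a$, the term with
  $\Psi$ is constant and, by~\eqref{eq:transv},
  \begin{displaymath}
    \frac{\mathrm{d}}{\mathrm{d}t} Q_i (t,X)
    = \Lambda \sum_{j \neq i} \sigma_{ij} \, \rho_j (t,X+\eta_i)
    \geq \Lambda \sum_{j \neq i} \rho_j (t,X+\eta_i) - M \Lambda H \,.
  \end{displaymath}
  Set $z_i = \rho_i \exp \bigl(-Q_i - (C_T + M\Lambda H + 1) \,
  t\bigr)$. By~\eqref{eq:growth},
  \begin{displaymath}
    \frac{\mathrm{d}}{\mathrm{d}t} z_i
    \leq z_i \, \zeta_i \, \omega_i (0) \, \bigl(\rho_i (t,X+\eta_i) - \rho_i (t,X)\bigr) - z_i \,.
  \end{displaymath}
  In view of~\eqref{eq:Q}, this implies~\eqref{eq:max}, and the claim
  follows.

  Now, \eqref{eq:transv} holds with $a=b$ and $H=0$, so that $\rho$ is
  bounded in $D_b$. By~\eqref{eq:upstream}, it is bounded for
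  $x \geq -b$. Then~\eqref{eq:transv} holds with $a=-\infty$ and a
  finite $H$. Hence $\rho$ is bounded on $[0,T_*[ \, \times \R$,
  contradicting Proposition~\ref{prop:local}. This proves~\ref{it:L1}.
\end{proofof}

\subsection{The Local System}
\label{sub:proofred}

In this paragraph time is negative and blow up is aimed at $t=0$. The
letters $a$ and $b$ now label the four \emph{platoons} $f_\pm$,
$e_\pm$. We call $\rho_a$ the density of platoon $a$ and $v_a$ its
velocity in~\eqref{eq:red}. The constants $C$, $c$ and those implicit
in $\OO (\cdot)$ are positive and depend only on $\alpha_\pm$. The
number $\tau$ is chosen sufficiently small, again depending only on
$\alpha_\pm$.

\begin{proofof}{Proposition~\ref{prop:red}}
  We first construct the data, then derive estimates valid as long as
  the platoons follow a prescribed motion, and finally select $p$.

  \paragraph{Constants and Scales.}
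  Set
  \begin{gather*}
    \bar\alpha = \max \{\alpha_+, \alpha_-\} \,, \qquad
    \mu = \max \Bigl\{\frac{\alpha_+}{\alpha_-}, \frac{\alpha_-}{\alpha_+}\Bigr\} \,, \qquad
    K = 3 \mu \,, \qquad
    \delta_o = \frac{1}{20 \mu} \,,
    \\
    c_o = \frac{1}{17 \, (1/\alpha_+ + 1/\alpha_-)} \,, \qquad
    \nu = \frac{c_o}{\bar\alpha} < 1 \,, \qquad
    q = \frac{2}{\nu} \,, \qquad
    k_o = \frac{1}{36 \, \bar\alpha} \,.
  \end{gather*}
  For $t \in [-2\tau,0[$, define
  \begin{displaymath}
    \theta = \abs{t}^{-2q} \,, \qquad
    \lambda = \theta' \,, \qquad
    \eps = e^{-\theta} \,, \qquad
    h = \abs{t}^{-q} \,, \qquad
    \kappa = \frac{h}{\lambda} = \frac{\abs{t}^{q+1}}{2q} \,.
  \end{displaymath}
  Here $\eps$ is the length scale of the construction, $\lambda$ the
  rate at which it shrinks, and $h$ a bound on the densities. As
  $t \to 0^-$, $\eps$ vanishes faster than any power of $\abs{t}$.
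  Moreover,
  \begin{equation}
    \label{eq:scales}
    \frac{\lambda'}{\lambda} = \OO (h) \,, \qquad
    0 \leq -\frac{\kappa'}{\kappa} \leq \frac{\lambda}{16} \,, \qquad
    \kappa \leq \tau^2 \,, \qquad
    \int_{-\tau}^0 h \, \kappa \dd t \leq \tau^2 \,.
  \end{equation}
  We call $I (t) = [-K \eps (t), K \eps (t)]$ the \emph{core}. The
  edges of the platoons are meant to follow the curves
  \begin{displaymath}
    \bar x_{f_j} = \eps \, \Bigl(1 + \frac{j}{4} \sin\theta\Bigr) \,,
    \qquad
    \bar x_{e_j} = - \frac{\alpha_{-j}}{\alpha_j} \, \bar x_{f_j} \,.
  \end{displaymath}
  Note that
  \begin{equation}
    \label{eq:bar}
    \bar x_{f_j}' = - \lambda \, \eps \, \Bigl(1 + \frac{j}{4} (\sin\theta - \cos\theta)\Bigr) \,,
    \qquad
    \bar x_{f_j}'' = \lambda^2 \eps \, \Bigl(1 - \frac{j}{2} \cos\theta + \OO (\kappa)\Bigr) \,.
  \end{equation}
  Set $\gamma_j = - \bar x_{f_j}' / \alpha_j$, so that
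  $\bar x_{f_j}' = -\alpha_j \gamma_j$ and
  $\bar x_{e_j}' = \alpha_{-j} \gamma_j$. Then $\gamma_j$ is
  comparable to $\lambda\eps$, $-\gamma_j'$ is comparable to
  $\lambda^2 \eps$, and $\gamma_j'' = \OO (\lambda^3 \eps)$. Extended
  by $0$ to $t \geq 0$, $\gamma_j$ is smooth and non increasing.

  \paragraph{The Initial Data.}
  For $t \in [-\tau,0[$ and $x \leq K \eps (t)$, define $\Gamma_j$ by
  \begin{equation}
    \label{eq:Gamma}
    \Gamma_j \bigl(t, \; \alpha_j \, (1+\gamma_j (s)) \, (t-s)\bigr) = \gamma_j (s) \,,
    \qquad s \geq -2\tau \,.
  \end{equation}
  This is possible, since the second argument has $s$ derivative
  $-\alpha_j \bigl(1 + \gamma_j (s) - \gamma_j' (s) (t-s)\bigr)$,
  close to $-\alpha_j$, and exceeds $K \eps (t)$ at $s = -2\tau$. The
  map $\Gamma_j$ is smooth, vanishes for $x \leq \alpha_j t$, and
  satisfies $0 \leq \partial_x \Gamma_j \leq 1$. In the core we have
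  $s - t = \OO (\eps (t))$, so that
  \begin{equation}
    \label{eq:Gamma2}
    \Gamma_j (t,x) = \gamma_j (t) + \OO (\lambda^2 \eps^2) \,,
    \qquad
    \partial_x \Gamma_j (t,x) = - \frac{\gamma_j' (t)}{\alpha_j} \, \bigl(1 + \OO (\lambda\eps)\bigr) \,.
  \end{equation}

  Write $p = (p_0, (p_a)_a) \in [-1,1]^5$. At $t=-\tau$, place the
  \emph{edges} at $x_a = \bar x_a + \frac32 \, \delta_o \, \eps \,
  p_a$. In general, given the edges $x_a (t)$, we set
  \begin{displaymath}
    P_{f_j} (t) = [-K\eps, \, x_{f_j}] \,, \qquad
    P_{e_j} (t) = [x_{e_j}, \, K\eps] \,, \qquad
    m (t) = \frac{1}{2 K \eps} \int_{I (t)} \sum_a \rho_a (t,x) \dd x \,.
  \end{displaymath}
  The datum $U_o^p$ is defined at $t=-\tau$ by
  \begin{displaymath}
    \rho_a = N \, \chi_{P_a} \,, \qquad
    F_j (+\infty) = 0 \,, \qquad
    E_j (-\infty) = 0 \,, \qquad
    G_j (x) = \Gamma_j \bigl(-\tau, \min \{x, K\eps\}\bigr) \,.
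  \end{displaymath}
  The constant $N$ is chosen so that $m (-\tau)$ is the affine
  function of $p_0$ equal to $1$ at $p_0=-1$ and to
  $\frac32 h (-\tau)$ at $p_0=1$. Each $P_a$ covers at least half of
  the core, so that $1/4 \leq N \leq h (-\tau)$. Property~\ref{it:data}
  is clear.

  \paragraph{Admissible Times.}
  Assume, by contradiction, that a family $U^p$ as in~\ref{it:no}
  exists. Each component is constant along its own characteristics,
  and its $x$ derivative satisfies~\eqref{eq:char}. In particular,
  $E_j, G_j \geq 0$, and all components are bounded by
  $C \, (\lambda\eps) (-\tau)$, which is small. Hence $G_j$ travels
  with speed at least $\alpha_j$, while
  $\abs{v_a} \leq \frac14 \min \{\alpha_+,\alpha_-\}$.

  Let $x_a (t)$ be the characteristic of $v_a$ starting from the
  initial edge. Then $F_j = 0$ to the right of $x_{f_j}$ and $E_j = 0$
  to the left of $x_{e_j}$. A backward characteristic of $G_j$
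  starting to the left of $x_{e_j}$ stays there, and is therefore one
  of the straight lines in~\eqref{eq:Gamma}. Thus, as long as
  $x_{e_j} \leq K\eps$,
  \begin{equation}
    \label{eq:free}
    G_j (t,x) = \Gamma_j (t,x) \qquad \mbox{ for } x \leq x_{e_j} (t) \,.
  \end{equation}
  The maps $x_a$ and $m$ are continuous in $(p,t)$. For $m$ this is
  immediate. For $x_a$ it follows from Gronwall's Lemma, since $v_a$
  is continuous in $(p,t,x)$ and Lipschitz in $x$ for each $p$.

  We say that $\bar t \in [-\tau,0[$ is \emph{admissible} for $p$ if
  \begin{displaymath}
    \abs{x_a - \bar x_a} < 2 \, \delta_o \, \eps \quad \mbox{ for all } a \,,
    \qquad \mbox{ and } \qquad
    m < 2 h \,,
    \qquad \mbox{ on } [-\tau, \bar t\,] \,.
  \end{displaymath}
  The time $-\tau$ is admissible for all $p$. At admissible times,
  \begin{equation}
    \label{eq:order}
    - K \eps / 2 \leq x_{e_\pm} < 0 < x_{f_\pm} \leq K \eps / 2 \,,
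    \qquad
    x_{f_j} > x_{f_{-j}} \quad \mbox{ whenever } \; j \sin\theta \geq 1/2 \,.
  \end{equation}
  The last inequality holds because
  $\bar x_{f_j} - \bar x_{f_{-j}} \geq \eps/4 > 4 \delta_o \eps$ at
  those times.

  In the next two steps we fix $p$ and an admissible time $t_1$, and
  we assume that
  \begin{equation}
    \label{eq:boot}
    f_\pm, \; e_\pm, \; g_\pm \leq 10 \, h (t)
    \qquad \mbox{ a.e.\ in } I (t) \,, \mbox{ for all } t \in [-\tau,t_1] \,.
  \end{equation}
  We shall then show that~\eqref{eq:boot} is automatically satisfied.

  \paragraph{Velocities and Accelerations in the Core.}
  Since $F_j$ and $E_j$ vanish at the edges, they are $\OO (h\eps)$ in
  the core. By~\eqref{eq:free} and~\eqref{eq:Gamma2}, used at
  $x=-K\eps$, we have $G_j = \gamma_j + \OO (h\eps)$ there. Hence
  $w_j = \gamma_j + \OO (h\eps)$, and any characteristic $X$ of $v_a$
  satisfies, while in the core,
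  \begin{equation}
    \label{eq:vel}
    X' = \bar x_a' + \OO (h\eps) = \bar x_a' + \OO (\kappa \, \lambda \eps) \,.
  \end{equation}
  As $\abs{\bar x_a'} \leq \frac32 \mu \lambda \eps$, we get
  $\abs{X'} < K \lambda \eps$: the core shrinks faster than the
  platoons move. A backward characteristic of $v_a$ issuing from
  $P_a (t)$ therefore stays in $P_a (s)$ for all $s \in [-\tau,t]$.

  A backward characteristic of $G_j$ issuing from $I (t)$ reaches the
  left end of the core, or the initial time, within a time
  $\OO (\eps (t))$. There $g_j = \partial_x \Gamma_j$, and along the
  way $g_j$ changes by a factor $1 + \OO (h\eps)$.
  By~\eqref{eq:Gamma2},
  \begin{equation}
    \label{eq:g}
    g_j = - \frac{\gamma_j'}{\alpha_j} \, \bigl(1 + \OO (\lambda\eps)\bigr) = \OO (\lambda^2\eps)
    \qquad \mbox{ a.e.\ in the core.}
  \end{equation}
  Now differentiate the components of $U$ along a characteristic $X$
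  of $v_a$ in the core. For $F_\pm$ and $E_\pm$ the derivative is of
  the form $\rho_b \, (X'-v_b) = \OO (h\lambda\eps)$. For $G_j$ it is
  \begin{equation}
    \label{eq:dG}
    \frac{\mathrm{d}}{\mathrm{d}t} G_j (t,X) = - u \; g_j (t,X) \,,
    \quad \mbox{ with } \quad
    u = \alpha_j \, (1+E_j+G_j) (t,X) - X' = \alpha_j + \OO (\lambda\eps) \,.
  \end{equation}
  Hence
  $\frac{\mathrm{d}}{\mathrm{d}t} w_j (t,X) = \gamma_j' + \OO
  (h\lambda\eps)$. Consequently, $u' = \OO (\lambda^2\eps)$ and
  \begin{equation}
    \label{eq:acc}
    X'' = \bar x_a'' + \OO (\kappa \, \lambda^2 \eps) \,.
  \end{equation}
  We derived~\eqref{eq:acc} for almost every characteristic. Its
  integrated form passes to the limit, so it holds for all of them,
  edges included.

  We deduce a bound on the time that a characteristic spends near the
  edge of another platoon. Let $b \neq a$ be such that $\rho_b$
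  appears in $\partial_x v_a$. Then either $\{a,b\} = \{f_+,f_-\}$, or
  one of the two is an $f$ platoon and the other an $e$ platoon. Let
  $X$ be a characteristic of $v_a$ lying in the core on $[-\tau,t]$,
  and set $z = X - x_b$. Split $[-\tau,t]$ into the intervals $J$ on
  which $l\pi/8 \leq \theta \leq (l+1)\pi/8$, $l \in \Z$. On each $J$
  the functions $\eps$, $\lambda$, $h$ and $\kappa$ vary by bounded
  factors; we denote by a subscript $J$ their values, and that of
  $\theta$, at the left end of $J$. In the case of an $f$ and an $e$
  platoon, $\abs{z'} \geq c \, \lambda\eps$ by~\eqref{eq:bar}
  and~\eqref{eq:vel}. In the other case, up to a common sign,
  \begin{displaymath}
    z' = \tfrac12 \, \lambda \eps \, \bigl(\cos\theta - \sin\theta + \OO (\kappa)\bigr) \,,
    \qquad
    z'' = - \lambda^2 \eps \, \bigl(\cos\theta + \OO (\kappa)\bigr) \,.
  \end{displaymath}
  On each $J$, one of the functions $\cos\theta - \sin\theta$ and
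  $\cos\theta$ is bounded away from zero. In all cases, either $z'$
  keeps its sign on $J$ with $\abs{z'} \geq c \, \lambda_J \eps_J$, or
  $z''$ keeps its sign with $\abs{z''} \geq c \, \lambda_J^2
  \eps_J$. Since $J$ has length $\OO (1/\lambda_J)$, it follows that
  \begin{equation}
    \label{eq:sojourn}
    \mathrm{meas} \, \bigl\{s \in J \colon \abs{X (s) - x_b (s)} \leq \xi \, \eps_J\bigr\}
    \leq C \, \sqrt{\xi} \, / \, \lambda_J
    \qquad \mbox{ for all } \xi > 0 \,.
  \end{equation}

  \paragraph{The Platoons Are Almost Flat in the Core.}
  We prove that, for all $a$, all $t \leq t_1$ and
  a.e.~$x_1, x_2 \in P_a (t)$,
  \begin{equation}
    \label{eq:flat}
    \abs{\ln \rho_a (t,x_1) - \ln \rho_a (t,x_2)}
    \leq C \, \kappa (t) \, \sqrt{\abs{x_1-x_2} / \eps (t)} \,.
  \end{equation}
  Fix $\delta \in \, ]0, \eps (t_1)]$. Let $\ell$ be the least
  constant such that the left hand side is always bounded by
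  $\ell \, \kappa (t) \sqrt{(\abs{x_1-x_2}+\delta) / \eps (t)}$. This
  constant is finite: $U$ is Lipschitz and $P_a (t)$ comes from
  $P_a (-\tau)$, so $\ln \rho_a$ is bounded on $P_a (t)$.

  Let $X_1$, $X_2$ be the characteristics of $v_a$ through $(t,x_1)$,
  $(t,x_2)$. Set $\Delta = \abs{X_1-X_2}$ and
  $\xi = (\Delta+\delta)/\eps \leq 2K+1$. In the core
  $\abs{\partial_x v_a} \leq C h \leq \lambda/2$. Using
  also~\eqref{eq:scales}, for $s \leq t$ we get
  \begin{equation}
    \label{eq:xi}
    \xi (s) \leq \xi (t) \, e^{-(\theta (t) - \theta (s))/2} \,,
    \qquad
    \kappa (s) \leq \kappa (t) \, e^{(\theta (t) - \theta (s))/16} \,.
  \end{equation}
  Since $\rho_a (-\tau)$ is constant on $P_a (-\tau)$, the left hand
  side of~\eqref{eq:flat} equals
  \begin{displaymath}
    \abs{\int_{-\tau}^t \bigl(\partial_x v_a (s,X_1) - \partial_x v_a (s,X_2)\bigr) \dd s} \,,
  \end{displaymath}
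  where $\partial_x v_a$ is a linear combination of three platoon
  densities $\rho_b$ and of one $g_j$. There are three kinds of
  contributions.

  \emph{(i) Times at which $x_b$ is not between $X_1$ and $X_2$.} Then
  either both points are in $P_b$, or $\rho_b$ vanishes at both. Thus
  $\abs{\rho_b (s,X_1) - \rho_b (s,X_2)} \leq 10 \, h \, \ell \, \kappa
  \sqrt\xi$. As $h \dd s = \kappa \dd\theta$, by~\eqref{eq:xi} these
  times contribute at most
  $C \, \ell \, \kappa (t)^2 \sqrt{\xi (t)}$.

  \emph{(ii) Times at which $x_b$ is between $X_1$ and $X_2$.} Then
  $b \neq a$ and $\abs{X_1 - x_b} \leq \xi \eps$. By~\eqref{eq:boot},
  \eqref{eq:sojourn} and~\eqref{eq:xi}, these times contribute at most
  \begin{displaymath}
    C \sum_J \kappa_J \, \sqrt{\xi (t)} \; e^{-(\theta (t) - \theta_J)/4}
    \leq C \, \kappa (t) \, \sqrt{\xi (t)} \,.
  \end{displaymath}

  \emph{(iii) The stream.} For $l=1,2$, set
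  $\mathcal{G}_l (s) = G_j (s,X_l (s))$ and let $u_l$ be as
  in~\eqref{eq:dG}. Then
  \begin{displaymath}
    g_j (s,X_2) - g_j (s,X_1)
    = \mathcal{G}_1' \, \Bigl(\frac{1}{u_1} - \frac{1}{u_2}\Bigr)
    + \frac{(\mathcal{G}_1 - \mathcal{G}_2)'}{u_2} \,.
  \end{displaymath}
  Here $u_l \geq \alpha_j/2$, $\abs{u_1-u_2} \leq C h \Delta$ and
  $\abs{\mathcal{G}_1 - \mathcal{G}_2} \leq C \lambda^2 \eps \Delta$,
  while $\mathcal{G}_1'$ and $u_2'$ are $\OO (\lambda^2\eps)$.
  Integrating the last term by parts, we bound the contribution of
  $g_j$ by $C \sup_{s \leq t} \Delta (s)$. By~\eqref{eq:xi},
  \begin{displaymath}
    \Delta (s) \leq \xi (s) \, \eps (s) \leq \xi (t) \sqrt{\eps (t) \, \eps (s)}
    \leq C \, \kappa (t) \, \sqrt{\xi (t)} \,.
  \end{displaymath}

  Altogether, $\ell \leq C \tau^2 \ell + C$. Hence $\ell$ is bounded
  independently of $\delta$, and $\delta \to 0$ gives~\eqref{eq:flat}.

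  In particular, $\rho_a (t)$ has a continuous representative on
  $P_a (t)$. Call $\hat\rho_a (t)$, i.e., $\hat f_j (t)$ or
  $\hat e_j (t)$, its value at the edge, and set
  $n = \hat f_+ + \hat f_- + \hat e_+ + \hat e_-$. The oscillation of
  $\ln\rho_a$ on $P_a$ is $\OO (\kappa) \leq 1/2$, and $P_a$ covers at
  least half of the core. Therefore
  \begin{equation}
    \label{eq:mn}
    \rho_a = \hat\rho_a \, \bigl(1 + \OO (\kappa)\bigr) \leq 4 m < 8 h \quad \mbox{ on } P_a \,,
    \qquad\qquad
    n/4 \leq m \leq 2 n \,.
  \end{equation}

  We can now remove assumption~\eqref{eq:boot}. It holds for
  $t_1=-\tau$, and the set of admissible $t_1$ for which it holds is
  relatively closed, by weak continuity in time. If it holds up to
  $t_1$, then at time $t_1$ the platoon densities are at most $8h$ in
  the core, and $g_j \leq 1$ for $x \leq K\eps$
  by~\eqref{eq:free} and~\eqref{eq:g}. The strict inequality
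  $\abs{v_a} < K\lambda\eps$ in the core persists for a short
  time. Hence, for $t$ slightly larger than $t_1$, the platoon
  characteristics in $I (t)$ come from $I (t_1)$, and those of $G_j$
  come from $x \leq K \eps (t_1)$. Since $U$ is Lipschitz,
  \eqref{eq:char} shows that~\eqref{eq:boot} persists too. Thus all
  the estimates above hold at all admissible times.

  \paragraph{Growth of the Densities at the Edges.}
  Let $\sigma_j (t) = 1$ if $j \sin\theta (t) \geq 1/2$, and
  $\sigma_j (t) = 0$ otherwise. Integrate~\eqref{eq:char} along
  characteristics in $P_a$ tending to the edge $x_a$. By
  \eqref{eq:order}, those near $x_{e_j}$ lie in $P_{f_+} \cap
  P_{f_-}$. Those near $x_{f_j}$ lie in $P_{e_j}$, and they lie
  outside $P_{f_{-j}}$ when $\sigma_j=1$. By~\eqref{eq:g}
  and~\eqref{eq:mn}, the maps $\ln \hat\rho_a$ are locally Lipschitz
  and, at almost all admissible times,
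  \begin{gather*}
    (\ln \hat e_j)' = \alpha_{-j} \, (\hat f_+ + \hat f_- - \hat e_j) + \OO (h\kappa) \,,
    \\
    \alpha_j \, \bigl(\hat e_j - \hat f_j - (1-\sigma_j) \, \hat f_{-j}\bigr) - C h \kappa
    \; \leq \; (\ln \hat f_j)' \; \leq \; \alpha_j \, \hat e_j + C h \kappa \,.
  \end{gather*}
  In particular $(\ln n)' \leq \bar\alpha \, n + C h \kappa$, so that,
  for admissible $s \leq t$,
  \begin{equation}
    \label{eq:upper}
    \ln n (t) - \ln n (s) \leq \bar\alpha \int_s^t n + 1 \,.
  \end{equation}
  For a bound from below, introduce
  \begin{displaymath}
    \Phi = c_o \sum_{j} \Bigl(\frac{9}{\alpha_j} \ln \hat f_j + \frac{8}{\alpha_{-j}} \ln \hat e_j\Bigr) \,.
  \end{displaymath}
  The weights add up to $1$, hence $\Phi \leq \ln n$ and
  $\Phi (-\tau) = \ln N$. Summing the inequalities above,
  \begin{displaymath}
    \Phi' \geq c_o \, n + 9 \, c_o \sum_j \Bigl(\sigma_j - \frac13\Bigr) \hat f_{-j} - C h \kappa \,.
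  \end{displaymath}
  As a function of $\theta$, $\sigma_j - 1/3$ is periodic with zero
  mean, so it has a bounded primitive. Moreover,
  $\hat f_{-j}/\lambda = \OO (\kappa)$ and
  $(\hat f_{-j}/\lambda)' = \OO (h\kappa)$. An integration by parts
  and~\eqref{eq:scales} give
  $\int_s^t (\sigma_j - 1/3) \hat f_{-j} = \OO (\tau^2)$. Therefore,
  for admissible $s \leq t$,
  \begin{equation}
    \label{eq:lower}
    \Phi (t) - \Phi (s) \geq c_o \int_s^t n - 1 \,.
  \end{equation}
  Take $s=-\tau$ in~\eqref{eq:upper} and~\eqref{eq:lower}. Since
  $n (-\tau) = 4N$ and $N \geq 1/4$, we obtain
  \begin{equation}
    \label{eq:Phi}
    \Phi (t) \geq \nu \ln n (t) + (1-\nu) \ln N - \nu \ln 4 - \nu - 1
    \geq \nu \ln n (t) - 4 \,.
  \end{equation}

  \paragraph{Choice of the Parameter.}
  Define the following subsets of $\mathcal{Q} = [-1,1]^5$:
  \begin{align*}
    \mathcal{U}_a^\pm
    & = \bigl\{p \colon \pm (x_a - \bar x_a) (t) > \delta_o \, \eps (t)
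      \mbox{ at some admissible } t\bigr\} \,,
    \\
    \mathcal{U}_0^+
    & = \bigl\{p \colon m (t) > h (t) \mbox{ at some admissible } t\bigr\} \,,
    \\
    \mathcal{U}_0^-
    & = \bigl\{p \colon m (t) < k_o / \abs{t} \mbox{ at some admissible } t\bigr\} \,.
  \end{align*}
  They are open in $\mathcal{Q}$, by continuity. Looking at $t=-\tau$,
  we see that each $\mathcal{U}_l^\pm$ contains the face
  $\{p_l = \pm 1\}$, where $l$ is either $0$ or a platoon. We show
  that $\mathcal{U}_l^+ \cap \mathcal{U}_l^- = \emptyset$.

  By~\eqref{eq:vel}, between an admissible time $s$ and any later one,
  $x_a - \bar x_a$ varies by at most
  $C \kappa (s) \, \eps (s) < \delta_o \, \eps (s)$. Once its modulus
  exceeds $\delta_o \, \eps$, it thus keeps its sign, and
  $\mathcal{U}_a^+ \cap \mathcal{U}_a^- = \emptyset$.

  Assume now $m (s) < k_o/\abs{s}$ and $m (t) > h (t)$, with $s$ and
  $t$ admissible. Suppose first $s \leq t$. We have
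  $n (s) < 4 k_o/\abs{s}$. As long as $n \leq 9 \, n (s)$, the
  integral term in~\eqref{eq:upper} is at most
  $36 \, \bar\alpha \, k_o = 1$, so that
  $n \leq e^2 n (s) < 9 \, n (s)$. By continuity
  $n (t) \leq 9 \, n (s)$. Hence $m (t) \leq 72 \, k_o/\abs{t} < h
  (t)$, a contradiction.

  Suppose next $t<s$. We have $n (t) > h (t)/2$ and $\nu q = 2$,
  so~\eqref{eq:Phi} gives $\Phi (t) \geq -2\ln\abs{t} - 5$.
  By~\eqref{eq:lower}, $n \geq e^{\Phi} \geq e^{-6} \abs{t}^{-2}$ on
  $[t,s]$. If $s \leq t/2$, then
  $m (s) \geq e^{-6} \abs{t}^{-2}/4 > k_o/\abs{s}$, a
  contradiction. If $s > t/2$, then $t/2$ is admissible and,
  by~\eqref{eq:lower} and~\eqref{eq:mn},
  \begin{displaymath}
    \frac{c_o \, e^{-6}}{2 \abs{t}} - 6 \leq \Phi (t/2) \leq \ln \bigl(8 \, h (t/2)\bigr) \,,
  \end{displaymath}
  which is false for $\tau$ small. Hence
  $\mathcal{U}_0^+ \cap \mathcal{U}_0^- = \emptyset$.

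  The Poincar\'e--Miranda Theorem~\cite{Kulpa} states that a
  continuous map $\varphi \colon \mathcal{Q} \to \R^5$, such that
  $\pm\varphi_l \geq 0$ on the face $\{p_l = \pm1\}$ for all $l$, has
  a zero. Apply it to
  \begin{displaymath}
    \varphi_l (p) = \mathrm{dist} \, (p, \mathcal{Q} \setminus \mathcal{U}_l^+)
    - \mathrm{dist} \, (p, \mathcal{Q} \setminus \mathcal{U}_l^-) \,.
  \end{displaymath}
  A zero $p$ belongs to none of the ten sets. For this $p$, at all
  admissible times
  \begin{displaymath}
    \abs{x_a - \bar x_a} \leq \delta_o \, \eps
    \qquad \mbox{ and } \qquad
    k_o/\abs{t} \leq m \leq h \,.
  \end{displaymath}
  By continuity, every $t \in [-\tau,0[$ is then admissible. Thus
  $m (t) \to +\infty$ as $t \to 0^-$, which is impossible, since $U^p$
  is Lipschitz on $[-\tau,0] \times \R$. This proves~\ref{it:no}.
\end{proofof}

\subsection{Blow Up in the Traffic Model}

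\begin{proofof}{Theorem~\ref{thm:blow}}
  Let $\tau$ and $U_o^p$ be given by Proposition~\ref{prop:red} with
  $\alpha_+ = \bar v_1/\eta_1$ and $\alpha_- = \bar v_2/\eta_2$. To
  any $U$ we associate
  \begin{displaymath}
    S_0 = F_+ + F_- \,, \qquad S_{\pm 1} = E_\pm + G_\pm \,, \qquad S_{\pm 2} = -1 \,.
  \end{displaymath}
  Let $C_o$ bound all the $\abs{S_k}$ associated to the data $U_o^p$.

  \paragraph{Construction of the Periodic Data.}
  We call \emph{sites} the points $z_{k,l} = k \, \eta_1 + l \, L$,
  for $\abs{k} \leq 2$ and $l \in \Z$. They are pairwise distinct,
  because $\eta_2/\eta_1 \notin \{1,2,3\}$. Call $d$ their least
  mutual distance. For $\abs{k} \leq 1$,
  \begin{equation}
    \label{eq:sites}
    z_{k,l} + \eta_1 = z_{k+1,l} \,, \qquad z_{k,l} + \eta_2 = z_{k-1,l+1} \,.
  \end{equation}
  Given a speed $c \in \; ]0, \min \{\bar v_1, \bar v_2\}[$, set
  \begin{displaymath}
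    \mathcal{M}_i = \eta_i \, (1 - c/\bar v_i) \,, \qquad
    \bar{\mathcal{R}} (z_{k,l}) = k \, \mathcal{M}_1 + l \, (\mathcal{M}_1 + \mathcal{M}_2) \,.
  \end{displaymath}
  Let $A, B>0$ and $T = A\tau$. Near the site $z_{k,l}$, define
  $A \, \rho^p_{o,i} (z_{k,l} + B y)$ as the value at $y$ of the
  following density from $U_o^p$:
  \begin{displaymath}
    \begin{array}{c|cccc}
      & k=-1 & k=0 & k=1 & k = \pm 2
      \\ \hline
      \mbox{class } 1 & e_- & f_+ & g_+ & 0
      \\
      \mbox{class } 2 & g_- & f_- & e_+ & 0
    \end{array}
  \end{displaymath}
  Between two consecutive sites $z<z'$, with first indices $k$ and
  $k'$, add vehicles of class $1$ with constant density on the
  interval of length $B$ centered at $(z+z')/2$, and with mass
  \begin{equation}
    \label{eq:filler}
    \bar{\mathcal{R}} (z') - \bar{\mathcal{R}} (z)
    + \frac{B}{A} \, \bigl(S_{k'} (-\tau,-\infty) - S_k (-\tau,+\infty)\bigr) \,.
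  \end{equation}
  Elsewhere the road is empty. We choose $c$, $A$ and $B$,
  independently of $p$, so that:
  \begin{enumerate}[label=(\alph*)]
  \item \label{it:a} the masses~\eqref{eq:filler} are non negative,
    and $2 C_o B/A < \min \{\mathcal{M}_i, \eta_i - \mathcal{M}_i\}$
    for $i=1,2$;
  \item \label{it:b} each group of vehicles starts within distance
    $d/16$ of its site or midpoint;
  \item \label{it:c} the velocities of any solution satisfy
    $\abs{v_i - c} \, T \leq d/16$.
  \end{enumerate}
  For general $\bar v_1$ and $\bar v_2$, note that
  $\bar{\mathcal{R}} (z) = z$ if $c=0$. Take $c$ so small that
  $\bar{\mathcal{R}}$ is strictly increasing, then $A$ so small that
  $\max \{\bar v_1, \bar v_2\} \, T \leq d/16$, and finally $B$ small.

  If $\bar v_1 = \bar v_2 = \bar v$, we make a different choice. Fix
  $m_o > 2 C_o/d$ and any $A$, and set $c = \bar v \, (1 - m_o
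  B/A)$. Then $\bar{\mathcal{R}} (z) = m_o z B/A$, and the mass in a
  period is $m_o L B/A$. Hence $\abs{v_i - c} \, T = \OO (B)$, and
  \ref{it:a}--\ref{it:c} hold for all small $B$. In this case the sup
  norm of $\rho_o^p$ and its variation over a period are $\OO (1/A)$,
  uniformly in $B$ and $p$, and they are as small as we wish if $A$ is
  large.

  \paragraph{Reduction to the Local System.}
  Assume that $T_* > T$ for every $p$, and let $\rho^p$ be the
  corresponding $\LL\infty$ solutions, which are periodic by
  uniqueness. By~\ref{it:b} and~\ref{it:c}, in the frame moving with
  speed $c$ each group stays within distance $d/8$ of its site or
  midpoint. In particular, no vehicle crosses the lines
  $x = z_{k,l} + ct \pm d/4$.

  Read the table above at time $t$, around $z_{k,l} + ct$, to define
  $f_\pm$, $e_\pm$ and $g_\pm$ at time $s = t/A - \tau$, extended by
  zero for $\abs{By} > d/4$. Let $U^p (s)$ consist of their
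  primitives, with the same values at infinity as $U_o^p$.
  By~\eqref{eq:filler}, the total density has a primitive
  $\mathcal{R}$ such that
  \begin{displaymath}
    \mathcal{R} (t, \, z_{k,l} + ct + By) = \bar{\mathcal{R}} (z_{k,l}) + \frac{B}{A} \, S_k (s,y)
    \qquad \mbox{ for } \abs{By} \leq d/4 \,.
  \end{displaymath}
  The $S_k$ are monotone in $y$, so they remain bounded by $C_o$. For
  $\abs{k} \leq 1$, \eqref{eq:sites} yields
  \begin{displaymath}
    \eta_1 W_1 = \mathcal{M}_1 + \frac{B}{A} \, (S_{k+1} - S_k) \,, \qquad
    \eta_2 W_2 = \mathcal{M}_2 + \frac{B}{A} \, (S_{k-1} - S_k) \,.
  \end{displaymath}
  By~\ref{it:a}, $W_1$ and $W_2$ lie in $]0,1[$, where the speed laws
  are affine. Hence
  \begin{displaymath}
    v_1 = c + \frac{B}{A} \, \alpha_+ \, (S_k - S_{k+1}) \,, \qquad
    v_2 = c + \frac{B}{A} \, \alpha_- \, (S_k - S_{k-1}) \,.
  \end{displaymath}
  In the variables $(s,y)$, these are exactly the six velocities
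  in~\eqref{eq:red}. Thus $U^p$ is a Lipschitz solution
  to~\eqref{eq:red} on $[-\tau,0] \times \R$ with datum $U_o^p$. It
  depends continuously on $p$ by Lemma~\ref{lem:stab}, which requires
  a bound on only one of the two solutions compared. This
  contradicts~\ref{it:no}. Therefore $T_* \leq T$ for some $p$.
\end{proofof}

\begin{proofof}{Proposition~\ref{prop:line}}
  If $\bar v_1 \neq \bar v_2$, apply~\ref{it:L1}. Let then
  $\bar v_1 = \bar v_2 = \bar v$. In the previous proof, fix $A$ so
  that $\norm{\rho_o^p}_{\LL\infty} \leq \delta$, and keep
  $T = A\tau$.

  \paragraph{A Scaling Invariance.}
  Let $\mathcal{P}$ be the set of all sites and midpoints. The data
  constructed above have the form
  \begin{equation}
    \label{eq:form}
    \rho_o (x) = \sum_{z \in \mathcal{P}} \phi_z \Bigl(\frac{x-z}{B}\Bigr) \,,
    \qquad
    \abs{\phi_z} \leq \delta \,, \qquad
    \mathrm{spt} \, \phi_z \subset \; ]-C_1, C_1[ \,,
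  \end{equation}
  where the $\phi_z$ do not depend on $B$, and $C_1$ depends neither
  on $B$ nor on $p$. Consider any datum of this form, periodic or
  not. By~\eqref{eq:mass}, $W_i = \OO (B)$ up to time $T$. Hence each
  group stays within distance $\OO (B)$ of $z + \bar v t$. Since
  $\mathcal{P}$ is discrete and periodic, the non zero numbers
  $z' - z - \eta$, for $z,z' \in \mathcal{P}$ and
  $\eta \in \{0,\eta_1,\eta_2\}$, are bounded away from zero.

  Therefore, for $B \leq B_1$, with $B_1$ depending only on $\delta$,
  $C_1$, $T$ and the model, we can write the solution near
  $z + \bar v t$ as $\rho (t, z + \bar v t + By) = \phi_z (t,y)$. Call
  $r_z$ the sum of the two components of $\phi_z$, and set $r_z = 0$
  for $z \notin \mathcal{P}$. Then~\eqref{eq:model} says that the
  $i$--th component of $\phi_z$ solves the continuity equation with
  velocity
  \begin{displaymath}
    - \frac{\bar v}{\eta_i} \, \Bigl(
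    \int_y^{+\infty} r_z + \sum_{z < z' < z+\eta_i} \int_{\R} r_{z'} + \int_{-\infty}^y r_{z+\eta_i}
    \Bigr) \,,
  \end{displaymath}
  in which $B$ does not appear. Decreasing $B$ thus maps solutions on
  $[0,T]$ to solutions on $[0,T]$, preserves their sup norm, and
  reduces their mass proportionally.

  \paragraph{Superposition.}
  Take a periodic datum~\eqref{eq:form}, with $B \leq B_1$, whose
  solution $\rho$ blows up at $T_* \leq T$. Discard the $\phi_z$ with
  $\abs{z} > n$ and mollify the others at scale $1/n$. For $n$ large
  we obtain smooth, compactly supported data $\rho_o^n$ of the
  form~\eqref{eq:form}. By~\ref{it:BV}, they yield global $\LL\infty$
  solutions $\rho^n$. By Lemma~\ref{lem:stab}, $\rho^n (t)$ converges
  to $\rho (t)$ in the sense of distributions for all $t<T_*$. Hence
  the sup norm of $\rho^n$ on $[0,T] \times \R$ tends to $+\infty$.

  Decreasing $B$ separately for each $n$, we may assume
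  $\norm{\rho_o^n}_{\LL1} \leq 2^{-n} \delta$. Translate these data
  into $]-\infty,0[$, one behind the other, leaving gaps longer than
  $\bar v T + \eta_2$, and call $\rho_o$ their sum. This datum is
  smooth and satisfies the required bounds. Up to time $T$, no vehicle
  of one block sees a vehicle of another block. Any solution on
  $[0,T]$ with datum $\rho_o$ therefore coincides, on each block, with
  a translate of $\rho^n$, and is unbounded. Hence $T_* \leq T$.
\end{proofof}

\end{document}
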